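\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Stability of chemotactic clusters in every dimension]{Nonlinear stability of chemotactic clusters with discontinuous advection in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

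\begin{abstract}
We consider a chemotaxis model in which bacteria drift at a fixed speed $\chi$ up the gradient of a signal that they secrete and that degrades at rate $\alpha$. Calvez and Hoffmann proved that the stationary cluster is nonlinearly stable on the line. We prove that it is nonlinearly stable in every dimension and for every $\alpha\ge0$, under perturbations with no symmetry or smoothness. Relaxation takes place at any rate below the spectral gap of the linearised problem, and this is optimal. The single-peak assumption of the one-dimensional theory is replaced by a decay condition on the perturbation, whose critical exponent we determine. In dimension at least two, this condition can be dropped if and only if $\alpha<\chi^2/4$. Otherwise, small distant clusters can make the relaxation arbitrarily slow.
\end{abstract}

\maketitle

\section{Introduction}

Populations of \emph{Escherichia coli} can gather into stationary clusters, held together by a chemoattractant that the cells produce \cite{Mittal}. When the cells respond stiffly to this signal, their drift depends on the direction of its gradient and not on its size \cite{Saragosti}. For the cell density $\rho(t,x)$ and the signal $S(t,x)$, with $x\in\R^d$, this leads to the system
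\begin{subequations}\label{model}
\begin{align}
&\partial_t\rho=\Delta\rho-\chi\,\nabla\cdot\Big(\rho\,\frac{\nabla S}{|\nabla S|}\Big),\\
&-\Delta S+\alpha S=\rho ,
\end{align}
\end{subequations}
where $\chi>0$ and $\alpha\ge0$. In every dimension it has the stationary states
\[
c\,\rho_\infty(x-a),\qquad \rho_\infty(x)=e^{-\chi|x|},\qquad c>0,\quad a\in\R^d .
\]

Calvez and Hoffmann \cite{CH} proved that this family is locally stable when $d=1$ and $\alpha>0$. They assume that the initial signal has a single critical point and that the perturbation is small in a weighted $H^1$ space. They obtain exponential relaxation at any rate below
\[
\gamma_0=\frac{\chi^2}{8}\,\frac{\chi+\sqrt\alpha}{\chi/2+\sqrt\alpha}.
\]
Their argument rests on the fact that, on the line, the whole drift is determined by the position of the peak of $S$. For $d\ge2$ this reduction is lost. The drift depends nonlocally on $\rho$ at every point, and this dependence does not weaken far from the cluster, where $\nabla S$ is small. The purpose of this paper is to prove stability in that setting.

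Let $K$ be the fundamental solution of $\alpha-\Delta$, so that $\nabla S=\nabla K*\rho$. By a \emph{solution} we mean a non-negative $\rho\in C([0,\infty);L^1)$ which is a mild solution of
\begin{equation}\label{weak}
\partial_t\rho=\Delta\rho-\chi\nabla\cdot(\rho\, n),\qquad |n|\le1,\qquad n\cdot\nabla S=|\nabla S|\ \text{ a.e.},
\end{equation}
for some measurable field $n$. Solutions exist for every non-negative $\rho_0\in L^1$. Indeed, if one regularises $K$ and $z/|z|$, the drift stays bounded, so the densities are compact in $C([0,T];L^1)$ and $\nabla S$ converges strongly in $L^1_{\rm loc}$. The relations in \eqref{weak} then pass to the limit. We do not discuss uniqueness: our results hold for every solution.

We work in the energy space $\cH$ with norm
\[
\|f\|^2=\int_{\R^d}|f/\rho_\infty|^2\,\rho_\infty\,\rd x ,
\]
which is the $L^2$ part of the norm used in \cite{CH}. Write $r=|x|$, $\omega=x/r$ and $\nabla_\perp=\nabla-\omega\,\partial_r$, and let $S_\infty$ be the signal of $\rho_\infty$. For $d\ge2$, the linearisation of \eqref{model} at $\rho_\infty$ is
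\[
\cA f=\Delta f+\chi\nabla\cdot\Big(f\omega-\rho_\infty\frac{\nabla_\perp (K*f)}{|\nabla S_\infty|}\Big).
\]
Its spectral gap in $\cH$ is $\gamma_*=\inf\{-\re\lambda:\lambda\in\operatorname{spec}\cA,\ \lambda\ne0\}$. We also set
\[
\mu_*=\min(\chi,\sqrt\alpha),
\]
which is the exponential decay rate of $\nabla S_\infty$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $d\ge2$, $\chi>0$ and $\alpha\ge0$. Then $0<\gamma_*\le d\chi^2/(d+1)^2$. Fix $\Lambda>0$ and $\mu>\mu_*$. There is $\eps_0>0$ such that, if
\begin{equation}\label{tail}
|\rho_0(x)-\rho_\infty(x)|\le\Lambda e^{-\mu|x|}
\end{equation}
and $\|\rho_0-\rho_\infty\|\le\eps_0$, then for every solution there is $\bx_\infty\in\R^d$ such that, for all $\gamma<\gamma_*$,
\begin{equation}\label{relax}
(\forall t\ge0)\quad \|\rho(t)-c\,\rho_\infty(\cdot-\bx_\infty)\|\le C_\gamma\, e^{-\gamma t}\,\|\rho_0-\rho_\infty\| .
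\end{equation}
Here $c=\int\rho_0/\int\rho_\infty$, and $C_\gamma$ depends only on $\gamma,d,\chi,\alpha,\mu,\Lambda$. Moreover, for $t\ge\chi^{-2}$ the signal $S(t,\cdot)$ has exactly one critical point $\bx(t)$, and $\bx(t)\to\bx_\infty$ exponentially fast.
\end{theorem}

Both the rate and the decay condition are sharp.

\begin{theorem}\label{thm:sharp}
Let $d\ge2$.
\begin{enumerate}[(i)]
\item Estimate \eqref{relax} fails for every $\gamma>\gamma_*$.
\item If $\alpha<\chi^2/4$, Theorem \ref{thm:main} holds without assumption \eqref{tail}.
\item If $\alpha\ge\chi^2/4$ and $\mu<\mu_*$, estimate \eqref{relax} fails for every $\gamma>0$.
\item If $\alpha\ge\chi^2/4$ and $\Phi(t)>0$ tends to $0$, there are data $\rho_0$ with $\|\rho_0-\rho_\infty\|+\|\nabla(\rho_0-\rho_\infty)\|$ arbitrarily small such that every solution satisfies
\[
\limsup_{t\to\infty}\ \Phi(t)^{-1}\|\rho(t)-c\,\rho_\infty(\cdot-a)\|=\infty\qquad\text{for all }c>0,\ a\in\R^d .
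\]
\end{enumerate}
\end{theorem}

Some comments are in order.
\begin{enumerate}
\item Condition \eqref{tail} says that the perturbation decays faster than the stationary signal. The constant $\Lambda$ need not be small, and nothing is assumed about the critical points of the initial signal.
\item For $\alpha<\chi^2$, condition \eqref{tail} allows compactly supported densities. For $\alpha\ge\chi^2$ it allows compactly supported perturbations, and the proof only uses $|\rho_0/\rho_\infty-1|\le\Lambda(1+|x|)^{-J}$ for some $J=J(d)$.
\item The result also holds for $d=1$, at any rate below $\chi^2/4$, under either \eqref{tail} or the single-peak assumption; see Appendix \ref{app:1d}. Note that $\chi^2/4>\gamma_0$ when $\alpha>0$. Our conclusion is in $\cH$, however, whereas that of \cite{CH} is in a weighted $H^1$ space attached to the moving peak.
\end{enumerate}

\subsection*{Method}
The linearised operator is not self-adjoint, but it preserves positivity in each spherical harmonic sector. Comparison with the translation mode then excludes unstable eigenvalues for all $d$ and $\alpha$. This gives relaxation for as long as the drift points approximately towards the origin outside a ball (Proposition \ref{prop:cond}), a property which plays the part of the single-peak assumption.

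The main task is to propagate this property. For $\alpha<\chi^2$ the signal of the core dominates everywhere, and a kernel estimate suffices. For $\alpha\ge\chi^2$ the tail follows its own signal. To see the difficulty, take $\alpha>\chi^2$ and replace the tail by the plane profile $e^{-\chi x_1}$. A transverse mode $\xi$ then has growth rate $-|\xi|^4/(\alpha-\chi^2+|\xi|^2)$. Chemotaxis thus cancels transverse diffusion at leading order, while the nonlinear terms are of second order. We overcome this degeneracy by coupling an energy estimate for high angular derivatives with a pointwise gradient estimate. Both exploit the fact that the relative density $\rho/\rho_\infty$ is transported outwards.

The energy space comes from \cite{CH}. The decomposition into spherical harmonics is classical; see \cite{LZ} for a recent use in a Keller--Segel problem. The use of rotation fields with a slowly growing top-order norm is borrowed from the theory of nonlinear waves \cite{Klainerman}, and the gradient estimate follows Bernstein's method.

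\subsection*{Related work and perspectives}
For smooth flux limitation, Perthame, Vauchelet and Wang \cite{PVW} studied radial steady states when $\alpha=0$, and proved decay of solutions in dimensions two and three when $\alpha>0$. Gualdani, Ispizua and Zamponi \cite{GIZ} proved well-posedness for a modification of the limit $\alpha\to\infty$ of \eqref{model}. Kinetic models with a prescribed or weakly coupled signal are treated in \cite{MW,EY}. We know of no earlier stability result for \eqref{model} with $d\ge2$.

Our analysis is perturbative. We do not know whether, for $d\ge2$, all solutions of finite mass approach a single cluster. Theorem \ref{thm:sharp} shows that no rate can hold for all data in $\cH$ when $\alpha\ge\chi^2/4$. We also leave open the endpoint $\mu=\mu_*$ and the explicit value of $\gamma_*$.

\section{Separating the core from the tail}

By scaling we take $\chi=1$, and we put $k=\sqrt\alpha$. We assume $d\ge2$ except in Appendix \ref{app:1d}. For $0<\nu<1$, let $\cH_\nu$ be the space with norm $\|f\|_\nu=\|e^{\nu r}f\|_{L^2}$, so that $\cH=\cH_{1/2}$. The letters $C$ and $\kappa$ denote positive constants that may change from line to line.

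Let $\Omega$ be the family of rotation fields $x_i\partial_j-x_j\partial_i$, $i<j$. Then $|\Omega F|=r|\nabla_\perp F|$, and $\Omega\cdot\Omega=\Delta_\omega$ is the spherical Laplacian. For fixed $r$ we write
\[
|F|_j=\|(1-\Delta_\omega)^{j/2}F(r\,\cdot)\|_{L^2(\Sph)},
\]
with inner product $\langle\cdot,\cdot\rangle_j$, and $|F|_\infty$ for the supremum on the sphere of radius $r$. We set $|\nabla F|_j^2=|\partial_rF|_j^2+r^{-2}|\Omega F|_j^2$. Finally, $\zeta$ is a smooth radial cut-off equal to $0$ for $r\le R$ and to $1$ for $r\ge2R$, where $R\ge2$ is large.

Since $|n|\le1$, the linear equation \eqref{weak} preserves positivity and each space $\cH_\nu$. It also satisfies Aronson's bound \cite{Aronson}: for $0<t-\tau\le1$,
\begin{equation}\label{gauss}
\rho(t,x)\le C(t-\tau)^{-d/2}\int e^{-\kappa|x-y|^2/(t-\tau)}\rho(\tau,y)\,\rd y .
\end{equation}

\subsection{The stationary signal}

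Write $\nabla S_\infty=-\sigma(r)\,\omega$ and $h=\sigma/\rho_\infty$.

\begin{lemma}\label{lem:sigma}
With $k_\xi=(\xi+(1-\xi)\alpha)^{1/2}$, we have
\begin{equation}\label{sigma}
\sigma(r)=\frac r2\int_0^1\xi^{\frac{d-1}2}\,\frac{e^{-k_\xi r}}{k_\xi}\,\rd\xi .
\end{equation}
In particular $\sigma>0$ and $\sigma'(0)>0$. On $\{r\ge\frac12\}$, the function $\sigma'/\sigma$ is bounded with all its derivatives, and the following hold.
\begin{enumerate}[(i)]
\item If $0<k<1$, $\sigma$ is comparable to $r^{-(d-1)/2}e^{-kr}$. If $k=0$, it is comparable to $r^{1-d}$.
\item If $k=1$, then $h=r/(d+1)$. If $k>1$, then $h\to1/(\alpha-1)$ and $h',h''=O(r^{-2})$.
\item $|\nabla K|*\rho_\infty\le C\sigma$. If $k\ge1$ and $j\in\{0,1\}$, then
\[
(K+|\nabla K|)*\big((1+r)^{-j}\rho_\infty\big)\le C(1+r)^{-j}\sigma .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Differentiating the equation for $S_\infty$ gives
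\begin{equation}\label{sigmaeq}
\Big(\alpha-\Delta+\frac{d-1}{r^2}\Big)\sigma=\rho_\infty ,\qquad \sigma(0)=\sigma(\infty)=0,
\end{equation}
and this problem has at most one solution by the maximum principle. The operator in \eqref{sigmaeq} maps $\frac r2\xi^{(d-1)/2}k_\xi^{-1}e^{-k_\xi r}$ to $\partial_\xi(\xi^{(d+1)/2}e^{-k_\xi r})$. Integrating in $\xi$ proves \eqref{sigma}. For $k\ne1$, the substitution $y=k_\xi$ yields
\[
\sigma=\frac r{\alpha-1}\int_1^k\Big(\frac{\alpha-y^2}{\alpha-1}\Big)^{\frac{d-1}2}e^{-yr}\,\rd y ,
\]
and (i) and (ii) follow by Laplace's method.

For $k<1$ and $|x|\ge\frac12$, part (i) and the asymptotics of $K$ give
\begin{equation}\label{longrange}
|\nabla K(x-y)|\le C\sigma(|x|)\,(1+|y|)^de^{k|y|}\big(1+|x-y|^{1-d}\big),
\end{equation}
which implies (iii). For $k>1$, (iii) holds because $(1+r)e^{r}(K+|\nabla K|)$ is integrable. For $k=1$, we use $|\nabla K|\le CK+Cr^{1-d}\ind_{r\le1}$ together with
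\[
(1-\Delta)\big((1+r)e^{-r}\big)=(d+1)e^{-r},\qquad (1-\Delta)e^{-r}=\frac{d-1}re^{-r}. \qedhere
\]
\end{proof}

\subsection{Reformulation of the problem}

We set
\[
f=\rho-\rho_\infty=\rho_\infty v,\qquad s=K*f=\sigma\psi,\qquad \beta=\frac{\nabla s}{\sigma}=\beta_r\,\omega+\beta_\perp .
\]
Thus $\nabla S=\sigma(\beta-\omega)$, $\beta_\perp=\nabla_\perp\psi$ and $\beta_r=\partial_r\psi+(\sigma'/\sigma)\psi$. The equation becomes
\begin{equation}\label{feq}
\partial_tf=\Delta f+\nabla\cdot\big(f\omega-\rho\,(n+\omega)\big)=\cA f-\nabla\cdot N,\qquad N=\rho\,(n+\omega)-\rho_\infty\beta_\perp .
\end{equation}
With $L=\Delta-\partial_r$, we have $\cA f=\rho_\infty(Lv-r^{-2}\Delta_\omega\psi)$ for $r>0$.

The following bounds require no smallness:
\begin{equation}\label{Npoint}
|n+\omega|\le2\min(1,|\beta|),\qquad |N|\le|n+\omega|\,\big(|f|+2\rho_\infty|\beta|\big).
\end{equation}
Indeed, let $b=\beta-\omega$, so that $|1-|b||\le|\beta|$. If $b\ne0$, then $n+\omega=(1-|b|)n+\beta$ and
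\[
n+\omega-\beta_\perp=(1-|b|)(n+\omega)_\perp+\tfrac12|n+\omega|^2\omega .
\]
If $b=0$, then $|\beta|=1$ and $\beta_\perp=0$, and the bounds are immediate.

Fix $p$ by $\frac1p=\frac12+\frac1{2d}$, and measure fluxes by $\|F\|_Z=\|F\|_{L^p(B_1)}+\|\ind_{r\ge1}F\|_\nu$.

\begin{lemma}\label{lem:beta}
Let $0<\nu<1$. The map $f\mapsto\rho_\infty\beta$ is bounded from $\cH_\nu$ to $Z$. If $k<1$, the map $f\mapsto\ind_{r\ge1}\rho_\infty\beta$ is compact on $\cH_\nu$. Moreover $\|N\|_Z\le C\|f\|_\nu$, and
\begin{equation}\label{Nest}
\|N\|_{L^p(B_R)}\le C_R\|f\|_\nu^{1+\kappa},\qquad \|\ind_{r\ge1}N\|_\nu\le C\|f\|_\nu\,\sup_{r\ge1}|n+\omega| .
\end{equation}
\end{lemma}

\begin{proof}
We have $\|\nabla s\|_{H^1(B_R)}\le C_R\|f\|_\nu$, and $1/\sigma\le C_R/r$ on $B_R$. The Sobolev and H\"older inequalities give $\|\beta\|_{L^q(B_R)}\le C_{q,R}\|f\|_\nu$ for every $q<2$.

In the tail, $\rho_\infty\beta=\nabla s/h$. If $k\ge1$, then $h$ is bounded below and $e^{\nu r}\nabla K\in L^1$, so Young's inequality applies. If $k<1$, then for every $\eta>0$ we have $e^{(\min(k,\nu)-\eta)r}\nabla s\in L^2$ and $1/h\le Ce^{-(1-k-\eta)r}$. Since $1-k+\min(k,\nu)>\nu$, we gain an exponential weight. With the local $H^1$ bound, this gives compactness.

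The bounds on $N$ follow from \eqref{Npoint}. For the local one, take $p<q<2$ and $\frac1j=\frac1p-\frac1q$, and use $\|n+\omega\|_{L^j(B_R)}\le2\|\beta\|_{L^q(B_R)}^{q/j}$.
\end{proof}

For $t\le1$ we have $\|\nabla\cdot e^{t\Delta}F\|_\nu\le Ct^{-3/4}\|F\|_Z$. Duhamel's formula therefore defines a strongly continuous semigroup $P(t)=e^{t\cA}$ on $\cH_\nu$, and $P(t)$ is bounded from $\cH_\nu$ to $H^{1/4}$ for $t>0$. By the singular Gronwall lemma, every solution with $f(0)\in\cH_\nu$ satisfies, for $0\le t\le T$,
\begin{equation}\label{short}
\|f(t)\|_\nu\le C_T\|f(0)\|_\nu,\qquad \|f(t)-P(t)f(0)\|_\nu\le C_T\sup_{[0,t]}\|N\|_Z .
\end{equation}

\begin{lemma}\label{lem:smooth}
Let $t\ge\frac12$ and $\|f(t-\frac12)\|_\nu\le1$. Then $\|f(t)\|_{L^\infty}+\|\nabla s(t)\|_{C^1}\le C\|f(t)\|_\nu^\kappa$. If $k<\nu$, then also $\sup_{r\ge1/2}|\beta(t)|\le C\|f(t)\|_\nu^\kappa$.
\end{lemma}

\begin{proof}
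By \eqref{gauss}, $\rho\le Ce^{-\nu r}$ on $[t-\frac14,t]$. Duhamel's formula then bounds $f(t)$ in $C^{1/2}$. The first claim follows by interpolation and Schauder's estimate. Interpolation also gives $\|e^{\nu r}f(t)\|_{L^{2d}}\le C\|f(t)\|_\nu^{1/d}$, and the second claim follows from \eqref{longrange} and H\"older's inequality.
\end{proof}

\subsection{A coercivity inequality in the tail}

Inserting $s=\sigma\psi$ in $(\alpha-\Delta)s=\rho_\infty v$ and using \eqref{sigmaeq}, we find
\begin{equation}\label{vpsi}
v-\psi=-h\Big(\partial_r^2\psi+\Gamma\,\partial_r\psi+\frac{\Delta_\omega+d-1}{r^2}\,\psi\Big),\qquad \Gamma=-2+\frac{d-1}r+\frac{2h'}h .
\end{equation}
This relation is preserved when $\Omega$, or a function of $\Delta_\omega$, is applied to both $v$ and $\psi$. The next inequality shows that chemotaxis does not overcome transverse diffusion.

\begin{lemma}\label{lem:coer}
Let $k\ge1$, $0<\theta\le1$ and $w=r^{-q}e^{-\theta r}$, with either $q\ge2$ or $\theta=1$. For $R$ large, independently of $\theta$, any pair satisfying \eqref{vpsi} for which the integrals converge obeys
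\[
\int\zeta^2w\,\langle\psi,v-\psi\rangle_0\,\rd r\ \ge\ \int\zeta^2wh\,|\nabla\psi|_0^2\,\rd r-C_R\int_R^{2R}|\psi|_0^2\,\rd r .
\]
\end{lemma}

\begin{proof}
Put $G=\zeta^2wh$. After integration by parts, the left-hand side equals
\[
\int G\,|\nabla\psi|_0^2\,\rd r+\int\Big(\tfrac12(\Gamma G-G')'-\frac{d-1}{r^2}G\Big)|\psi|_0^2\,\rd r .
\]
For $r\ge2R$, set $\lambda=-G'/G=\theta+q/r-h'/h$. By Lemma \ref{lem:sigma}(ii), the last coefficient is
\[
\tfrac12G\,\big(\lambda(-\Gamma-\lambda)+O(r^{-2})\big).
\]
For large $r$ we have $h'/h\le1/r$, hence $\lambda\ge1/r$. Also $-\Gamma-\lambda=2-\theta+O(1/r)\ge\frac12$. The coefficient is therefore non-negative.
\end{proof}

\section{Spectral gap and conditional relaxation}

\subsection{The linearised problem}

Let $E_0$ be the span of $\rho_\infty,\partial_1\rho_\infty,\dots,\partial_d\rho_\infty$. It lies in the kernel of $\cA$.

\begin{proposition}\label{prop:gap}
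Let $\nu=\frac12$, or $k<\nu<1$. There is a decomposition $\cH_\nu=E_0\oplus E_1$ into closed invariant subspaces, and $P(t)$ has negative growth bound $-\gamma_\nu$ on $E_1$. Moreover $\gamma_{1/2}=\gamma_*\le d/(d+1)^2$.
\end{proposition}

\begin{proof}
\emph{Step 1: essential spectrum.} Let $\gamma<\nu(1-\nu)$ and $f(t)=P(t)f_0$. Test the equation for $v$ with $\zeta^2e^{-2(1-\nu)r}v$, and complete the square in the radial terms. For $R$ large this gives
\[
\frac12\frac{\rd}{\rd t}\|\zeta f\|_\nu^2\le-\gamma\|\zeta f\|_\nu^2+C\|f\|_{L^2(B_{2R})}^2-\int\zeta^2e^{-2(1-\nu)r}\,\nabla_\perp v\cdot(\nabla_\perp v-\nabla_\perp\psi)\,\rd x .
\]
If $k<1$, the last term is at most $\frac14\|\zeta\rho_\infty\beta\|_\nu^2$. If $k\ge1$, then $\nu=\frac12$ and we write
\[
\langle\Omega v,\Omega(v-\psi)\rangle_0=|\Omega(v-\psi)|_0^2+\langle\Omega\psi,\Omega(v-\psi)\rangle_0 .
\]
Lemma \ref{lem:coer} with $\theta=1$ and $q=3-d$ then bounds the last term by $C\|\nabla s\|_{L^2(B_{2R})}^2$.

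Now let $f_0$ run through a weakly null sequence in the unit ball of $\cH_\nu$. By Lemma \ref{lem:beta} and the smoothing of $P(t)$, all the error terms above are bounded and tend to zero for each $t>0$. Hence $\limsup\|P(t)f_0\|_\nu\le e^{-\gamma t}$. The essential growth bound of $P$ is thus at most $-\nu(1-\nu)$.

By \cite[Theorem V.3.1]{EN}, the spectrum of $\cA$ in $\{\re\lambda\ge-\gamma\}$ is then a finite set of eigenvalues of finite algebraic multiplicity, and $P(t)$ decays faster than $e^{-\gamma t}$ on the complementary spectral subspace. It remains to show that the generalised eigenfunctions with $\re\lambda\ge0$ lie in $E_0$.

\emph{Step 2: reduction to one variable.} On radial functions, $\cA$ is the Fokker--Planck operator $\Delta+\nabla\cdot(\,\cdot\,\omega)$. Its semigroup converges in $L^1$ to a multiple of $\rho_\infty$, so radial functions contribute nothing else.

Let $\ell\ge1$ and $c_\ell=\ell(\ell+d-2)$. On the coefficient $z(r)$ of a spherical harmonic of degree $\ell$ in $v$, the operator acts as
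\[
\cL_\ell z=z''+\Big(\frac{d-1}r-1\Big)z'+\frac{c_\ell}{r^2}\,(T_\ell z-z),\qquad T_\ell z=\frac1\sigma\Big(\alpha-\Delta+\frac{c_\ell}{r^2}\Big)^{-1}(\rho_\infty z).
\]
The kernel of $T_\ell$ is positive and strictly decreasing in $\ell$. By \eqref{sigmaeq},
\begin{equation}\label{markov}
T_11=1,\qquad T_\ell1<1\quad(\ell\ge2).
\end{equation}

We use the barrier $W=r^{-1/2}+e^{(1-\nu/2)r}$. We have $T_\ell W\le T_1W\le r|\beta|_\infty$, where $\beta$ is computed from $f=\rho_\infty W\omega_1$. This $f$ belongs to $L^q$ for some $q>d$, so $T_\ell W$ is bounded near $0$. The convolution bounds in the proof of Lemma \ref{lem:beta}, now with weighted supremum norms, give $T_\ell W\le CrW$ for $r\ge1$. Hence
\begin{align*}
\cL_\ell W&=\big(\tfrac34-\tfrac{d-1}2-c_\ell+o(1)\big)\,r^{-5/2}&&(r\to0),\\
\cL_\ell W&=\big(-\tfrac\nu2(1-\tfrac\nu2)+o(1)\big)\,W&&(r\to\infty).
\end{align*}
So $\cL_\ell W<0$ outside a compact interval $I\subset(0,\infty)$.

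Suppose that $\cA f=\lambda f$ or $\cA f\in E_0$. Then $z=o(W)$ at both ends. Indeed, if $f\in L^q_{\rm loc}$, then $\beta\in L^{q_1}_{\rm loc}$ for every $q_1<\min(q,d)$, and the equation gives $f\in W^{1,q_1}_{\rm loc}$. By iteration, $f\in L^q_{\rm loc}$ for all $q<\infty$. Thus $\nabla s$ is locally bounded and $T_\ell z$ is bounded near $0$. Interior estimates for the ordinary differential equation, on dyadic intervals near $0$ and on unit intervals near infinity, now give $z=O(r^{-1/4})$ and $z=O(e^{(1-\nu)r})$ respectively.

\emph{Step 3: maximum principle.} Let $y$ be real and continuous, with $y=o(W)$ at both ends and $\sup y>0$. Suppose that $y$ is $C^2$ and $\cL_\ell y\ge0$ on $\{y>0\}$. We claim that $\ell=1$ and $y$ is constant.

For small $\eta>0$, the function $y-\eta W$ attains a positive maximum. At that point $\cL_\ell(y-\eta W)\le0$ by \eqref{markov}. So $\cL_\ell W\ge0$ there, and the point lies in $I$. Letting $\eta\to0$, we see that $y$ attains its supremum at some $r_0\in I$. There $T_\ell y(r_0)\ge y(r_0)$. The claim follows from \eqref{markov} and the positivity of the kernel.

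If $\cL_\ell z=\lambda z$ with $\re\lambda\ge0$ and $z\not\equiv0$, then $\cL_\ell|z|\ge(\re\lambda)|z|\ge0$ where $z\ne0$. So $\ell=1$, and we may normalise $|z|\equiv1$. Then $0\le\re(\bar z\cL_1z)\le-|z'|^2$, so $z$ is constant and $\lambda=0$. This is the translation mode. A Jordan block would give a real solution of $\cL_1z=1$. The claim applies to $z+C$ and shows that $z$ is constant, which is impossible.

Finally, the function $v=(1-\frac r{d+1})e^{r/(d+1)}$ satisfies $Lv=-\frac d{(d+1)^2}v$, and $\rho_\infty v\in\cH$. Since $d/(d+1)^2<\frac14$, Step 1 shows that the growth bound on $E_1$ for $\nu=\frac12$ is the real part of an eigenvalue. It therefore equals $-\gamma_*$.
\end{proof}

\subsection{Relaxation when the drift points inwards}

\begin{proposition}\label{prop:cond}
Let $\nu$ be as in Proposition \ref{prop:gap} and $0<\gamma<\gamma_\nu$. There are $\eta_0,\eps_1,C>0$ with the following property. If $\|f(t_0)\|_\nu\le\eps_1$ and
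\[
|n+\omega|\le\eta_0\quad\text{on }[t_0,t_1)\times\{r\ge\tfrac12\},
\]
then $\|f(t)\|_\nu\le C\|f(t_0)\|_\nu$ on $[t_0,t_1)$. If $t_1=\infty$, there is $a\in\R^d$ with $|a|\le C\|f(t_0)\|_\nu$ and
\[
\|\rho(t)-c\rho_\infty(\cdot-a)\|_\nu\le Ce^{-\gamma(t-t_0)}\|f(t_0)\|_\nu .
\]
\end{proposition}

\begin{proof}
Take $t_0=0$ and put $\eps=\|f(0)\|_\nu$. Multiplying $\rho$ by a constant leaves $n$ unchanged, and $|c-1|\le C\eps$. We may therefore assume $c=1$. The semigroup conserves mass, so the elements of $E_1$ have zero mass. The component of $f(0)$ in $E_0$ is then $-a_1\cdot\nabla\rho_\infty$, with $|a_1|\le C\eps$.

Fix $T$ such that the norm of $P(T)$ composed with the projection on $E_1$ is at most $\frac14e^{-\gamma T}$. If $T<t_1$, then by \eqref{Nest} and \eqref{short},
\[
\|f(T)+a_1\cdot\nabla\rho_\infty\|_\nu\le\big(\tfrac14e^{-\gamma T}+C_T(\eta_0+\eps^\kappa)\big)\eps .
\]
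Also $\|\rho_\infty(\cdot-a_1)-\rho_\infty+a_1\cdot\nabla\rho_\infty\|_\nu=o(|a_1|)$. For $\eta_0$ and $\eps_1$ small, we obtain
\[
\|\rho(T,\cdot+a_1)-\rho_\infty\|_\nu\le e^{-\gamma T}\eps .
\]
We repeat the argument in the frame centred at $a_1$, and so on. The $j$-th shift has size at most $Ce^{-\gamma(j-1)T}\eps$, so the total shift is $O(\eps)$. In each new frame we thus have $|n+\omega|\le2\eta_0$ on $\{r\ge1\}$, which is all that \eqref{Nest} requires. The shifts sum to $a$, and \eqref{short} covers the intermediate times.
\end{proof}

\section{Energy estimates in the tail}\label{sec:tail}

In this section $k\ge1$. We fix $m=d+72$ and $J=2m+2$; no attempt is made to optimise these values. We assume that
\begin{equation}\label{polytail}
|v(0,x)|\le\Lambda(1+r)^{-J},\qquad \eps:=\|f(0)\|\le\eps_0 .
\end{equation}
The symbol $o(1)$ refers to the limit $\eps_0\to0$ with $\Lambda$ fixed. We shall control
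\[
\cN(t)=\|v(t)\|_{L^\infty}+\sup_{r\ge1}\big(r^{1/2}|\nabla v(t)|+r^{3/4}|\beta_\perp(t)|\big).
\]

\begin{proposition}\label{prop:tail}
For every $\delta>0$ there is $\eps_0>0$ such that \eqref{polytail} implies $\cN(t)\le\delta$ for all $t\ge1$.
\end{proposition}

\subsection{Regularity}

By Lemma \ref{lem:sigma}(iii), $|\psi|+|\beta|\le C\|v\|_{L^\infty}$ on $\{r\ge\frac12\}$. Fix $\delta_0>0$ such that $\|v\|_{L^\infty}\le\delta_0$ implies $|v|+|\beta|\le\frac15$ there.

\begin{lemma}\label{lem:reg}
If $\|v\|_{L^\infty}\le\delta_0$ on $[t-\frac12,t]$, then $|\nabla^jv(t)|+|\nabla^j\psi(t)|\le C_j$ on $\{r\ge1\}$ for all $j$.
\end{lemma}

\begin{proof}
On $B_{1/2}(x)$ with $|x|\ge1$, set $\tilde\rho=\rho/\rho_\infty(x)$ and $\tilde S=S/\sigma(|x|)$. Both are bounded uniformly in $x$, and $|\nabla\tilde S|$ is bounded below. They solve $(\alpha-\Delta)\tilde S=\tilde\rho/h(|x|)$ and $\partial_t\tilde\rho=\Delta\tilde\rho-\nabla\cdot(\tilde\rho n)$. Since the drift is bounded, $\tilde\rho$ is H\"older continuous. The field $n=\nabla\tilde S/|\nabla\tilde S|$ is one derivative smoother than $\tilde\rho$ in space, so interior Schauder estimates can be iterated.
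\end{proof}

The next lemma is proved in Appendix \ref{app:layer}.

\begin{lemma}\label{lem:layer}
Assume \eqref{polytail}.
\begin{enumerate}[(i)]
\item For every $T$, we have $|v|+\ind_{r\ge1/2}|\beta|\le C_T(1+r)^{-1}$ on $[0,T]$.
\item We have $\sup_{1/2\le t\le1}\|v(t)\|_{L^\infty}=o(1)$, and $\sup_{r\ge1}|v(1)|_m\le C$ if $\eps_0$ is small.
\end{enumerate}
\end{lemma}

As long as Lemma \ref{lem:reg} applies, part (i) and interpolation give $|\nabla v|\le C_Tr^{-3/4}$ for $r\ge1$. Hence $\cN$ is continuous in time on this range, and $\cN(1)=o(1)$.

\subsection{Dissipation of angular derivatives}

Suppose that $\cN\le\delta<\delta_0$ on $[1,t_1]$. For $r\ge1$, equation \eqref{feq} reads
\begin{equation}\label{veq}
\partial_tv=Lv-\cR,\qquad \cR=\frac1{r^2}\,\Omega\cdot(A\,\Omega\psi)+\Big(\partial_r+\frac{d-1}r-1\Big)\Theta,
\end{equation}
where
\[
A=\frac{1+v}{|\beta-\omega|},\qquad \Theta=B\,|\beta_\perp|^2,\qquad B=\frac{A}{|\beta-\omega|+1-\beta_r}.
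\]
Both $A$ and $B$ are smooth functions of $U=(v,\beta_r,\Omega\psi/r)$, and $A=1$ at $U=0$.

We need the following cancellation:
\begin{equation}\label{cancel}
|A-1|\le C\delta\sqrt{h/r}\qquad(r\ge2).
\end{equation}
For $k=1$ it is immediate, because $h/r$ is constant. For $k>1$ we have $|A-1|\le C|v+\beta_r|+C|\beta_\perp|^2$. Since $\omega\cdot\nabla K*\rho_\infty=-\sigma$,
\[
(v+\beta_r)(x)=\frac1{\sigma(r)}\,\omega\cdot\int\nabla K(y)\,\rho_\infty(x-y)\,\big(v(x-y)-v(x)\big)\,\rd y .
\]
The bound on $\cN$ gives $|v(x-y)-v(x)|\le C\delta r^{-1/2}|y|$; treat $|y|\le r/2$ and $|y|>r/2$ separately. As $|y|e^{|y|}\nabla K(y)$ is integrable and $h$ is comparable to $1$, \eqref{cancel} follows.

\begin{lemma}\label{lem:energy}
If $\delta$ is small enough, then for $t\in[1,t_1]$ and $r\ge2R$,
\[
\int_r^{r+1}\big(|v|_m^2+|\psi|_m^2\big)\,\rd r'\le Cr^3 .
\]
The constants $C$ and $R$ do not depend on $t_1$, $\delta$ or $\eps_0$.
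\end{lemma}

\begin{proof}
For $0<\theta\le\frac14$, set $w=r^{-1}e^{-\theta r}$ and
\begin{gather*}
E(t)=\int\zeta^2w\,|v|_m^2\,\rd r,\\
\cD=|\partial_rv|_m^2+\frac1r|U|_m^2+\frac1{r^2}|\Omega(v-\psi)|_m^2+\frac h{r^4}|\Delta_\omega\psi|_m^2 .
\end{gather*}
By Lemma \ref{lem:reg}, all the integrals below converge, and all terms containing derivatives of $\zeta$ are bounded by a constant. Constants are independent of $\theta$.

\emph{Linear terms.} Lemma \ref{lem:coer} with $q=2$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{elliptic}
\int\zeta^2\frac wr\big(|\psi|_m^2+h|\nabla\psi|_m^2\big)\,\rd r\le C\int\zeta^2\frac wr|v|_m^2\,\rd r+C .
\end{equation}
Since $h$ is bounded below, the same bound holds for $\int\zeta^2wr^{-1}|U|_m^2\,\rd r$.

In $\frac12\dot E$, the radial part of $L$ contributes $-w|\partial_rv|_m^2$ and the term
\[
\frac12\Big(w''+w'-\big(\tfrac{d-1}rw\big)'\Big)|v|_m^2\le-\frac14\Big(\theta+\frac1r\Big)w\,|v|_m^2 ,
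\]
for $R$ large. This is where the outward transport is used. The linear angular terms contribute
\[
-\frac w{r^2}\langle\Omega v,\Omega(v-\psi)\rangle_m=-\frac w{r^2}|\Omega(v-\psi)|_m^2-\frac w{r^2}\langle\Omega\psi,\Omega(v-\psi)\rangle_m .
\]
We apply Lemma \ref{lem:coer} with $q=3$ to the last term, noting that $|\Omega\Omega\psi|_m=|\Delta_\omega\psi|_m$. We also integrate $\partial_r\Theta$ by parts. Altogether, for some $c_0>0$,
\begin{equation}\label{Edot}
\frac12\dot E+\frac\theta4E+c_0\int\zeta^2w\,\cD\,\rd r\le C+C\int\zeta^2w\,(I_1+I_2)\,\rd r,
\end{equation}
where
\[
I_1=r^{-2}|\Omega v|_m\,|(A-1)\Omega\psi|_m,\qquad I_2=|\Theta|_m\big(|\partial_rv|_m+|v|_m\big).
\]

\emph{Nonlinear terms.} Let $X=r^{-1}(|\Omega v|_m+|\Omega\psi|_m)$. From
\[
|\Omega\psi|_m^2=-\langle\Delta_\omega\psi,v\rangle_m-\langle\Omega\psi,\Omega(v-\psi)\rangle_m
\]
we obtain $X^2\le Cr^{-2}\big(|\Delta_\omega\psi|_m|v|_m+|\Omega(v-\psi)|_m^2\big)$. Since $C^{-1}\le h\le Cr$, it follows that
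\[
\sqrt{h/r}\;X^2\le C\cD,\qquad X\le Cr^{1/4}\cD^{1/2},\qquad |U|_m\le r^{1/2}\cD^{1/2}.
\]
We use Moser's inequalities on the sphere \cite[Chapter 13, \S3]{Taylor}:
\[
|FG|_m\le C\big(|F|_\infty|G|_m+|F|_m|G|_\infty\big),\qquad |A-1|_m+|B-B(0)|_m\le C|U|_m .
\]
With \eqref{cancel} and $|\beta_\perp|\le\delta r^{-3/4}$, they give
\begin{align*}
I_1&\le CX\big(|A-1|_\infty X+|\beta_\perp|_\infty|U|_m\big)\le C\delta\,\cD,\\
I_2&\le C\big(|\beta_\perp|_\infty X+|\beta_\perp|_\infty^2|U|_m\big)\,r^{1/2}\cD^{1/2}\le C\delta\,\cD .
\end{align*}

For small $\delta$, \eqref{Edot} becomes $\dot E+\frac\theta2E\le C$. Lemma \ref{lem:layer} gives $E(1)\le C/\theta$, hence $E\le C/\theta$ on $[1,t_1]$. Given $r\ge2R$, we choose $\theta=1/r$ and use \eqref{elliptic} to conclude.
\end{proof}

\subsection{Pointwise estimates}

\begin{proof}[Proof of Proposition \ref{prop:tail}]
We may take $\delta$ so small that Lemma \ref{lem:energy} applies, and that $\cN\le\delta$ implies $|n+\omega|\le\eta_0$ on $\{r\ge\frac12\}$. Here $\eta_0$ is given by Proposition \ref{prop:cond} for $\nu=\frac12$ and $\gamma=\gamma_*/2$. By continuity, it suffices to show that $\cN\le\delta$ on $[1,t_1]$ implies $\cN\le\delta/2$ there, for $\eps_0$ small independently of $t_1$.

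\emph{The core.} Proposition \ref{prop:cond} and \eqref{short} give $\|f(t)\|\le C\eps$ on $[0,t_1]$. By Lemmas \ref{lem:smooth} and \ref{lem:reg} and interpolation, the part of $\cN$ coming from any fixed ball is $o(1)$, uniformly on $[1,t_1]$.

\emph{The source term.} Let $F$ be $v$ or $\psi$, viewed as a function on the product manifold $\Sigma=[r,r+1]\times\Sph$, with $r\ge2R$. Lemma \ref{lem:energy} controls its angular derivatives, and Lemma \ref{lem:reg} its radial ones. The mixed derivatives follow by interpolation in each spherical harmonic, so $\|F\|_{H^m(\Sigma)}\le Cr^{3/2}$. Since $F$ is bounded, the Gagliardo--Nirenberg inequality with exponent $3/(m-d/2)\le\frac1{24}$ gives
\[
\|F\|_{C^3(\Sigma)}\le Cr^{1/16}.
\]
Each term of $\cR$ and $\nabla\cR$ is $r^{-2}$ times a bounded function times at most four factors controlled by this norm. Therefore
\begin{equation}\label{source}
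|\cR|+|\nabla\cR|\le Cr^{-7/4},\qquad |\beta_\perp|\le Cr^{-15/16}\qquad(r\ge2R).
\end{equation}

\emph{The tail.} Let $Q=r|\nabla v|^2+2v^2$. Differentiating \eqref{veq} gives
\[
(\partial_t-L)\nabla v=-r^{-1}\nabla_\perp v-\nabla\cR .
\]
Since $Lr\ge-1$, we deduce
\[
(\partial_t-L)(r|\nabla v|^2)\le-2r|D^2v|^2+4|\nabla v||D^2v|+|\nabla v|^2+2r|\nabla v||\nabla\cR|\le4|\nabla v|^2+r^2|\nabla\cR|^2 .
\]
Also $(\partial_t-L)v^2=-2|\nabla v|^2-2v\cR$. By \eqref{source}, $(\partial_t-L)Q\le C_1r^{-3/2}$.

For large $r$ we have $Lr^{-1/2}\ge\frac14r^{-3/2}$. So for $R_1$ large, $Q+4C_1r^{-1/2}$ is a bounded subsolution on $[1,t_1]\times\{r\ge R_1\}$. On the parabolic boundary $Q=o(1)$, by the estimate in the core and because $\cN(1)=o(1)$. The maximum principle gives $Q\le4C_1R_1^{-1/2}+o(1)$ for $r\ge R_1$. With \eqref{source},
\[
\sup_{[1,t_1]}\cN\le CR_1^{-3/16}+o(1).
\]
We choose $R_1$ large, and then $\eps_0$ small.
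\end{proof}

\section{Exponential relaxation to equilibrium}

\begin{proof}[Proof of Theorem \ref{thm:main} -- Step 1: direction of the drift]
The bounds on $\gamma_*$ are in Proposition \ref{prop:gap}. We show that
\begin{equation}\label{inward}
\sup_{t\ge1}\ \sup_{r\ge1/2}|\beta|\longrightarrow0\qquad\text{as }\eps_0\to0 .
\end{equation}
If $k\ge1$, then $\mu>1$, so \eqref{tail} implies \eqref{polytail} with another $\Lambda$. Proposition \ref{prop:tail} gives \eqref{inward}.

If $k<1$, choose $\nu$ with $k<\nu<\min(\mu,1)$. By \eqref{tail} and interpolation, $\eps'=\|f(0)\|_\nu$ tends to $0$ with $\eps_0$. By \eqref{short}, $\|f\|_\nu\le C\eps'$ on $[0,1]$. As long as $\|f\|_\nu\le\sqrt{\eps'}$, Lemma \ref{lem:smooth} gives $|\beta|\le C(\eps')^{\kappa}$ for $t\ge1$ and $r\ge\frac12$. Proposition \ref{prop:cond} then returns $\|f\|_\nu\le C\eps'$. By continuity this holds for all times, which proves \eqref{inward}. The proposition also shows that $\rho$ converges exponentially in $\cH_\nu$.
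\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} -- Step 2: rate of convergence]
By \eqref{inward}, \eqref{short} and Proposition \ref{prop:cond} with $\nu=\frac12$, we can fix $\eps_0$ so that \eqref{relax} holds for $\gamma=\gamma_*/2$, with $|\bx_\infty|\le C\eps_0$.

Now divide $\rho$ by $c$ and move the origin to $\bx_\infty$. In this frame,
\[
\sup_{r\ge1/2}|n+\omega|\longrightarrow0\qquad\text{as }t\to\infty,
\]
uniformly over all admissible solutions. For $k<1$, this follows from Lemma \ref{lem:smooth} and the convergence in $\cH_\nu$. For $k\ge1$, Lemma \ref{lem:smooth} gives it on every fixed ball, and Proposition \ref{prop:tail} gives $|n+\omega|\le Cr^{-3/4}$.

Given $\gamma<\gamma_*$, we can therefore apply Proposition \ref{prop:cond} with rate $\gamma$, starting from a time $t_\gamma$ that does not depend on the solution. This proves \eqref{relax}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} -- Step 3: the peak]
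Let $t\ge1$ and $\eps_0$ be small. By \eqref{inward}, $S$ has no critical point in $\{r\ge\frac12\}$. By Lemma \ref{lem:smooth}, $\nabla S$ is close in $C^1$ to $\nabla S_\infty$, whose only zero is the origin and is non-degenerate. So $S$ has exactly one critical point $\bx(t)$. The same lemma, in the frame of Step 2, gives $|\bx(t)-\bx_\infty|\le Ce^{-\kappa t}$.
\end{proof}

\section{Optimality}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i) and (ii)]
If $k<\frac12$, we may take $\nu=\frac12$ in Step 1 above, and \eqref{tail} is not used. This proves (ii).

Suppose that \eqref{relax} holds for some $\gamma$. Apply it to $\rho_0=\rho_\infty+\eps g$, with $g\in C_c^\infty$ and $\eps\to0$. The estimate at $t=0$ forces $|c-1|+|\bx_\infty|=O(\eps)$. Hence
\[
\operatorname{dist}\big(f(t)/\eps,E_0\big)\le C_\gamma e^{-\gamma t}\|g\|+o(1).
\]
On bounded time intervals, Lemma \ref{lem:beta} and \eqref{short} show that $N/\eps$ is bounded in $Z$ and tends to zero in $L^p_{\rm loc}$. So $f(t)/\eps$ converges weakly to $P(t)g$, and $\operatorname{dist}(P(t)g,E_0)\le C_\gamma e^{-\gamma t}\|g\|$. By density this holds for all $g\in\cH$. Proposition \ref{prop:gap} gives $\gamma\le\gamma_*$.
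\end{proof}

The remaining statements rest on the fact that a small, distant cluster survives when its own signal dominates.

\begin{lemma}\label{lem:sat}
For $T,\Lambda_1>0$ there is $\eta>0$ with the following property. Let
\[
\rho_0=M\rho_\infty(\cdot-x_0)+g_1+g_2,\qquad 0\le g_1\le\Lambda_1\rho_\infty,\qquad g_2\ge0,
\]
with $|x_0|\ge1/\eta$ and $\sigma(|x_0|)+\|g_2\|_{L^1\cap L^\infty}\le\eta M$. Then every solution satisfies
\[
\|\rho(T)\|_{L^2(B_1(x_0))}\ge\tfrac12M\|\rho_\infty\|_{L^2(B_1)} .
\]
\end{lemma}

\begin{proof}
Let the three parts of $\rho_0$ evolve under the linear equation \eqref{weak}, with the drift $n$ of the full solution. They remain non-negative. By \eqref{gauss} and Lemma \ref{lem:sigma}, for each $R$ and for $\eta$ small,
\[
|\nabla K*(g_1+g_2)|\le C_{T,\Lambda_1,R}\,\eta M\qquad\text{on }[0,T]\times B_R(x_0).
\]
Move $x_0$ to the origin, divide by $M$, and write the first part as $\rho_\infty+f$, with $f(0)=0$. Then $n$ is the direction of $\beta-\omega+e$. Here $\beta$ is computed from $f$, and $e$ tends to $0$ with $\eta$, uniformly on compact subsets of $[0,T]\times(\R^d\setminus\{0\})$. Thus $|n+\omega|\le2|\beta|+2\min(1,|e|)$.

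Now $\partial_tf=\Delta f-\nabla\cdot(fn+\rho_\infty(n+\omega))$. Lemma \ref{lem:beta} and Gronwall's lemma give
\[
\|f(T)\|\le C_T\sup_{[0,T]}\|\rho_\infty\min(1,|e|)\|_Z ,
\]
and the right-hand side tends to $0$ with $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(iii) and (iv)]
Let $k\ge\frac12$. By Lemma \ref{lem:sigma}, and because $d\ge2$,
\begin{equation}\label{weaksignal}
\sigma(r)=o(e^{-\nu r})\qquad\text{whenever }0<\nu\le k\text{ and }\nu<1 .
\end{equation}

For (iii), take $\nu=\max(\mu,\frac12)$, $M=\eps e^{-\nu|x_0|}$ and $\rho_0=\rho_\infty+M\rho_\infty(\cdot-x_0)$. Then $|f(0)|\le\eps e^{-\nu r}$ and $\|f(0)\|\le CMe^{|x_0|/2}\le C\eps$. For $\eps$ small, the data are admissible for all $x_0$. Suppose that \eqref{relax} holds. Taking $t=0$ shows that $c$ and $\bx_\infty$ are bounded independently of $x_0$. Given $T$, Lemma \ref{lem:sat} and \eqref{weaksignal} show that, for $|x_0|$ large,
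\[
\|\rho(T)-c\rho_\infty(\cdot-\bx_\infty)\|\ge e^{|x_0|/2}\big(c_1M-Ce^{-|x_0|}\big)\ge c_2\|f(0)\| ,
\]
with $c_1,c_2>0$ independent of $T$. This contradicts \eqref{relax} for large $T$.

For (iv), choose $T_j\ge j$ with $\Phi(T_j)\le4^{-j}$, and set
\[
\rho_0=\rho_\infty+\sum_{j\ge1}M_j\,\rho_\infty(\cdot-x_j),\qquad M_j=\eps2^{-j}e^{-|x_j|/2}.
\]
Then $\|f(0)\|+\|\nabla f(0)\|\le C\eps$. We choose $x_j$ inductively, with $|x_j|\ge4j$, so that Lemma \ref{lem:sat} applies to the $j$-th cluster with $T=T_j$. The function $g_1$ consists of $\rho_\infty$ and the earlier clusters, so $\Lambda_1$ and $\eta$ are fixed before $x_j$ is chosen. The condition on $\sigma(|x_j|)$ holds for $|x_j|$ large, by \eqref{weaksignal}. The function $g_2$ consists of the later clusters, and is as small as required if these are placed far enough away. For any $c$ and $a$, and for $j$ large, we get
\[
\|\rho(T_j)-c\rho_\infty(\cdot-a)\|\ge c_2\,\eps2^{-j}\ge c_2\,\eps2^j\,\Phi(T_j). \qedhere
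\]
\end{proof}

\appendix

\section{Angular regularity after the initial layer}\label{app:layer}

\begin{proof}[Proof of Lemma \ref{lem:layer}]
For $0<\vartheta\le1$, let $W=\sqrt\vartheta+(1+r)^{-1}$. Constants below do not depend on $\vartheta$. We use
\begin{equation}\label{duhamel}
f(t)=e^{t\Delta}f(0)-\int_0^t\nabla\cdot e^{(t-\tau)\Delta}F(\tau)\,\rd\tau,\qquad F=\rho_\infty\,(vn+n+\omega).
\end{equation}
Since $W(y)\le W(x)(1+|x-y|)$, the operators $e^{t\Delta}$ and $t^{1/2}\nabla e^{t\Delta}$ are bounded, for $t\le T$, in the supremum norm with weight $(\rho_\infty W^j)^{-1}$.

\emph{Proof of (i).} The quantity $y(t)=\sup|v(t)|/W$ is locally bounded in time, by \eqref{gauss}. Lemma \ref{lem:sigma}(iii) gives $|\beta|\le CyW$ for $r\ge\frac12$. By \eqref{Npoint}, $|F|\le C(1+y)\rho_\infty W$. Gronwall's lemma gives $y\le C_T$, and we let $\vartheta\to0$.

\emph{Proof of (ii).} The first claim follows from (i), \eqref{short} and Lemma \ref{lem:smooth}. For the second, let $g$ be the rotation of angle $\vartheta$ in a coordinate plane. Set $Dv=v\circ g-v$ for functions, and $DF=g^{-1}F\circ g-F$ for vector fields. The operator $D$ commutes with all the linear operators involved, and $D\omega=0$. Put
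\[
y_j(t)=\sup_x|D^jv(t,x)|/W(x)^j ,
\]
which is finite because $W\ge\sqrt\vartheta$. We prove by induction that $y_j\le C$ on $[0,1]$ for $j\le J$. This holds for $j=0$ by (i), and at $t=0$ by \eqref{polytail}.

We first claim that
\begin{equation}\label{Dbeta}
|D^j\beta|\le C(1+y_j)W^j\qquad(r\ge\tfrac12).
\end{equation}
Split $\sigma D^j\beta(x)=\int\nabla K(x-z)\rho_\infty(z)D^jv(z)\,\rd z$ at $|z|=\min(r/2,\vartheta^{-1/2})$. In the outer region $W(z)\le CW(x)$, and Lemma \ref{lem:sigma}(iii) gives the bound $Cy_j\sigma W^j$. In the inner region we move $D^j$ onto the kernel. There $|x-z|\ge\frac14$, so
\[
|\Omega_z^j\nabla K(x-z)|\le C(1+|z|)^j|\nabla K(x-z)| .
\]
This region therefore contributes at most $C\sigma(\vartheta\cdot\vartheta^{-1/2})^j$, and \eqref{Dbeta} follows.

By (i), there is $R_0$ such that $|\beta|\le\frac15$ for $r\ge R_0$ and $t\le1$. There we expand
\[
n=(\beta-\omega)\big(1+|\beta|^2-2\beta\cdot\omega\big)^{-1/2}
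\]
in a power series, and apply the discrete Leibniz rule. This bounds $|D^jn|_\infty$ by a constant times the sum of the products $\prod_l|D^{j_l}\beta|_\infty$ with $j_l\ge1$ and $\sum j_l=j$. By \eqref{Dbeta} and the induction hypothesis, $|D^jn|\le C(1+y_j)W^j$. The same bound is trivial for $r\le R_0$, where $W$ is bounded below. Hence $|D^jF|\le C(1+y_j)\rho_\infty W^j$, and \eqref{duhamel} with Gronwall's lemma closes the induction.

At $t=1$ and for $r\ge1$, Lemma \ref{lem:reg} also gives $|D^Jv|\le C(\vartheta r)^J$. We use this bound for $\vartheta\le r^{-2}$, and the bound $CW^J$ otherwise. Thus
\[
|D^Jv(1)|\le C\vartheta^{J/2}=C\vartheta^{m+1}\qquad\text{for all }\vartheta\le1 .
\]
Expand $v(1,r\,\cdot)$ in Fourier series with respect to the angle of rotation. Taking $\vartheta=2^{-i}$, we see that the modes of size between $2^i$ and $2^{i+1}$ have $L^2(\Sph)$ norm at most $C2^{-i(m+1)}$. So the $m$-th power of each rotation field, applied to $v(1)$, is bounded in $L^2(\Sph)$. The sum of the $2m$-th powers of these fields is elliptic on the sphere, and hence $|v(1)|_m\le C$.
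\end{proof}

\section{The case $d=1$}\label{app:1d}

\begin{proposition}
Let $d=1$ and $\alpha\ge0$. The stability statement of Theorem \ref{thm:main} holds for all $\gamma<\chi^2/4$. Condition \eqref{tail} may be replaced by the assumption that $S(t,\cdot)$ has a single critical point for all $t\ge0$.
\end{proposition}

By \cite[Proposition 1.1]{CH}, the last assumption only needs to be checked at $t=0$ for the solutions considered there.

\begin{proof}
We describe the changes, again with $\chi=1$. Now $\omega=\operatorname{sign}x$, and $n=-\omega$ wherever $|\beta|<1$. Formula \eqref{sigma} gives $\sigma'(0)=1/(1+k)$.

\emph{Linearisation.} Let $X=(1+k)s'(0)$. In \eqref{feq}, replace $\rho_\infty\beta_\perp$ by $2X\delta_{x=0}$. In the definition of $Z$, replace $L^p(B_1)$ by the distributions in $H^{-3/4}$ supported in $[-1,1]$. The exponent in the heat estimate becomes $7/8$, and $P(t)$ maps into $H^{1/8}$.

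We have $|s'|\le C\|f\|_\nu$ and $|s'(x)-s'(0)|\le C|x|^{1/2}\|f\|_\nu$ on $[-1,1]$. For small $f$, it follows that $n=-\operatorname{sign}(x-X)$ on $[-1,1]$, outside an interval of length $C\|f\|_\nu^{3/2}$. Since $H^{3/4}\subset C^{1/4}$, the local part of $N$ is $O(\|f\|_\nu^{5/4})$ in $H^{-3/4}$. The estimate of $N$ in the tail is unchanged.

\emph{Spectrum.} Step 1 of Proposition \ref{prop:gap} holds with no angular term. If $\re\lambda>-\nu(1-\nu)$, an eigenfunction is a multiple of $v=e^{\xi x}$ on $x>0$, where $\xi$ is the root of $\xi^2-\xi=\lambda$ with the smaller real part. Even eigenfunctions satisfy $v'(0^+)=0$, and odd ones satisfy
\[
v(0^+)=X=(1+k)\int_0^\infty v\,e^{-(1+k)x}\,\rd x .
\]
Each condition forces $\xi=0$. A Jordan block would give $v=C-x$ on $x>0$, which satisfies neither. Thus $\gamma_\nu\ge\nu(1-\nu)$, and Proposition \ref{prop:cond} follows as before.

\emph{Direction of the drift.} If $S$ has a single critical point and $\|f\|$ is small, that point is close to $0$. Then $n=-\omega$ for $r\ge\frac12$, and Proposition \ref{prop:cond} applies for all times by continuity.

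Under \eqref{tail} with $k<1$, the argument is unchanged. For $k\ge1$, Lemma \ref{lem:sigma}(iii) holds with $j\in\{0,\frac12\}$, by direct integration. So Lemma \ref{lem:layer}(i) holds with $(1+r)^{-1/2}$, and $\|v(1)\|_{L^\infty}=o(1)$. As long as $\|v\|_{L^\infty}\le\delta_0$, we have $n=-\omega$ and $\partial_tv=Lv$ on $\{r\ge\frac12\}$. Proposition \ref{prop:cond} and Lemma \ref{lem:smooth} keep $v$ small on $\{r\le1\}$, and the maximum principle keeps it small outside.

In all cases $n=-\omega$ on $\{r\ge\frac12\}$ for $t\ge1$, and Steps 2 and 3 of the proof of Theorem \ref{thm:main} apply.
\end{proof}

\end{document}
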